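\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem*{fact}{Fact}
\newtheorem{ass}{Assertion}[section]
\newtheorem{cor}[ass]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem{rem}[ass]{Remark}
\newtheorem{conj}[ass]{Conjecture}
\newtheorem{prob}[ass]{Problem}

\numberwithin{equation}{section}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}

\begin{document}

\title{{\Large The optimal exponent for the M\"obius function\\
of a semimodular lattice of given rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $L$ be a finite geometric lattice of rank $d$, with M\"obius number $\mu(L)$, with $f(L)$ maximal chains, and with $W_k$ elements of rank $k$. For $0<k<d$ we prove the {\it flag inequality}
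\[
|\mu(L)|\ \le\ f(L)\ \le\ e^{d^2}\, W_k^{\,\varepsilon(d,k)},
\]
where the exponent, which is optimal for every pair $(d,k)$, is
\[
\varepsilon(d,k):=\max\Bigl\{\frac{d-1}{k},\ \frac{d(d-1)}{2k(d-k)}\Bigr\}.
\]

Taking $k=\lceil d/2\rceil$, we find that the largest absolute value of the M\"obius number of a semimodular lattice of rank $d$ with at most $n$ elements has the exact order $n^{2-1/\lceil d/2\rceil}$. This solves the problem of Lov\'asz and Stanley on the maximal M\"obius function of a lattice for semimodular lattices of each fixed rank.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a finite lattice with least element $\hz$ and greatest element $\ho$. Its M\"obius function is determined by the recursion
\[
\mu(\hz,\hz)=1,\qquad \sum_{x\le y}\mu(\hz,x)=0\quad (y>\hz),
\]
and $\mu(L):=\mu(\hz,\ho)$ is its {\it M\"obius number}. How large can $|\mu(L)|$ be if $L$ has $n$ elements? This problem is due to Lov\'asz and is recorded in the exercises of \cite[Ch.~3]{St}. Stanley notes there that lattices of subspaces reach $n^{2-\delta}$ for every $\delta>0$, and suggests that the exponent $2$ cannot be exceeded. Ziegler \cite{Zi} solved the corresponding problem for posets and for graded posets of given rank, and obtained partial results for lattices (see also \cite{Ko}). A quasi-polynomial bound for all lattices follows from the inclusion--exclusion formulas of \cite{GMPST}. Even for geometric lattices, i.e.\ for lattices of flats of matroids, we know of no published determination of the order of growth in any rank greater than $3$.

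Let us first recall what happens in rank $3$. The M\"obius number is at most the number of incident pairs of a point and a line. Two points lie on only one line, and there are no more points than lines \cite{BE}. So the theorem of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} gives
\[
|\mu(L)|=O\bigl(W_2^{\,3/2}\bigr),
\]
where $W_k$ denotes the number of elements of rank $k$. Projective planes show that $3/2$ is the right exponent.

In rank $d$, repeated inclusion--exclusion still bounds $|\mu(L)|$ by the number $f(L)$ of maximal chains, or {\it flags}. However, if we estimate each pair of consecutive ranks separately, every step of a flag may contribute a factor $n^{1/2}$, and the exponent grows linearly with $d$. One has to compare ranks which are far apart. One also has to allow the intervals of $L$ to be of very different sizes.

We deal with both points by studying the entropy of a uniformly random flag. In every interval, the first and the last step of the flag can be redrawn, keeping their distributions, so that they are complements of each other and are nearly independent. This has two consequences. First, it bounds the uncertainty of a step by the information carried by a distant step. Second, it produces a nearly independent random basis. Such a basis generates new flags, and the fact that there are only $f(L)$ flags in all forces a convexity property of the entropies. Combining the two, we obtain our main result (\S5 Theorem): for a geometric lattice of rank $d$ and $0<k<d$,
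\[
f(L)\ \le\ e^{d^2}\,W_k^{\,\varepsilon(d,k)},\qquad
\varepsilon(d,k)=
\begin{cases}
\dfrac{d-1}{k} & \text{if } k\le d/2,\\[3mm]
\dfrac{d(d-1)}{2k(d-k)} & \text{if } k\ge d/2.
\end{cases}
\]

The two cases correspond to two extremal families: {\it uniform matroids attain the exponent below the middle rank, and projective geometries attain it above the middle rank}. This holds for $|\mu(L)|$ as well as for $f(L)$. For instance, in rank $4$ we get $f(L)=O(W_2^{\,3/2})$ and $f(L)=O(W_3^{\,2})$, and neither exponent can be lowered. If $M_d(n)$ denotes the maximum of $|\mu(L)|$ over all semimodular lattices of rank $d\ge2$ with at most $n$ elements, it follows that
\[
M_d(n)\ \asymp\ n^{\,2-1/\lceil d/2\rceil}\qquad (n\to\infty).
\]
Moreover, Stanley's bound $|\mu(L)|<n^2$ holds for every semimodular lattice with $n$ elements whose rank $d$ satisfies $2\le d\le(\log n)^{1/3}$.\footnote{All logarithms are natural. The constants implied by $\asymp$ depend only on $d$.} We do not settle the problem for lattices which are not semimodular, and we do not obtain the bound $n^2$ without a restriction on the rank (see Conjecture 5.4 and Problem 5.5).

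The paper is arranged in the following way. In \S2, we pass from M\"obius numbers to flags, and attach a basis to each flag. The redrawing of an atom and a coatom, and the two entropy inequalities which it implies, are the subject of \S3. In \S4, we construct the random basis and deduce the convexity property. The flag inequality is proven in \S5, together with its consequences for semimodular lattices and for arrangements of hyperplanes. In \S6, we show by examples that all exponents are optimal.

\section{Flags of a geometric lattice}

We fix the terminology, following \cite[Ch.~3]{St}. All lattices are finite.

\begin{definition}
1. A lattice $L$ is {\it semimodular} if it is graded and its rank function satisfies
\[
\rk(x)+\rk(y)\ \ge\ \rk(x\vee y)+\rk(x\wedge y).
\]
The {\it rank} of $L$ is $\rk(\ho)$. Elements covering $\hz$ are {\it atoms}, and elements covered by $\ho$ are {\it coatoms}.

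\smallskip
2. A semimodular lattice is {\it geometric} if each of its elements is a join of atoms.

\smallskip
3. Let $L$ be geometric of rank $r$. A {\it flag} of $L$ is a chain $\hz=x_0<x_1<\cdots<x_r=\ho$. We write $\Fl(L)$ for the set of flags and put $f(L):=\#\Fl(L)$.

\smallskip
4. A {\it basis} of such an $L$ is a sequence $(p_1,\dots,p_r)$ of atoms with join $\ho$. For $S\subset\{1,\dots,r\}$ we put $p_S:=\bigvee_{i\in S}p_i$.
\end{definition}

In a semimodular lattice, $x\vee p$ covers $x$ whenever $p$ is an atom with $p\not\le x$. We shall also use the following standard properties.

\begin{fact}
Let $L$ be a geometric lattice.

{\rm i)} Every interval of $L$ is a geometric lattice. In particular, an interval of rank $2$ has at least two middle elements.

{\rm ii)} For a basis of $L$, one has $\rk(p_S)=\#S$ and $p_S\wedge p_T=p_{S\cap T}$.
\end{fact}

The next Assertion, which is also well known, reduces our problem to the counting of flags.

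\begin{ass}
{\rm i)} If $L$ is geometric, then $|\mu(\hz,y)|\le f([\hz,y])$ for all $y\in L$.

{\rm ii)} If $L$ is semimodular, then the set $L'$ of all joins of atoms is a geometric lattice, whose rank function is the restriction of that of $L$. We have $\mu(L)=\mu(L')$ if $\ho\in L'$, and $\mu(L)=0$ otherwise.
\end{ass}

\begin{proof}
i) Let $y>\hz$ and choose an atom $p\le y$. Weisner's theorem \cite[\S3.9]{St} says that $\sum_{x\vee p=y}\mu(\hz,x)=0$. Every $x\ne y$ in this sum is covered by $y$. Hence $|\mu(\hz,y)|$ is at most the sum of $|\mu(\hz,x)|$ over the elements $x$ covered by $y$, and we conclude by induction.

ii) Joins in $L'$ are joins in $L$, and the covering relations of $L'$ are exactly the relations $x<x\vee p$ with $p\not\le x$ an atom. So the ranks in $L'$ and in $L$ agree. Meets in $L'$ are not larger than meets in $L$, so $L'$ is semimodular, hence geometric. The rest follows from the crosscut formula $\mu(L)=\sum_A(-1)^{\#A}$, where $A$ runs over the sets of atoms with join $\ho$ \cite{R}.
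\end{proof}

\begin{ass}
Let $L$ be geometric of rank $r\ge1$, and let $(X_0,\dots,X_r)$ be a uniformly random flag. There are random atoms $p_1,\dots,p_r$, each having the same distribution as $X_1$, such that
\[
p_c\vee X_{c-1}=X_c\qquad (1\le c\le r).
\]
In particular, $(p_1,\dots,p_r)$ is a basis and $p_r\not\le X_{r-1}$.
\end{ass}

\begin{proof}
For every interval of rank $2$, choose a permutation of its middle elements without fixed points (Fact i)). For $0<i<r$, let $s_i$ be the map which replaces the element $x_i$ of a flag by its image under the permutation chosen for $[x_{i-1},x_{i+1}]$. This is a bijection of $\Fl(L)$.

Let $p_c$ be the atom of the flag obtained from $(X_0,\dots,X_r)$ by applying $s_{c-1},s_{c-2},\dots,s_1$ in this order. The new flag is again uniform, so $p_c$ is distributed as $X_1$. The new flag has the form
\[
(X_0,X_1',\dots,X_{c-1}',X_c,\dots,X_r).
\]
Put $X_c':=X_c$. For $1\le i<c$, the elements $X_i$ and $X_i'$ are distinct and both are covered by $X_{i+1}'$, so that $X_i'\vee X_i=X_{i+1}'$. Therefore $p_c\vee X_{c-1}=X_1'\vee X_1\vee\cdots\vee X_{c-1}=X_c$.
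\end{proof}

\section{Decoupling of an atom and a coatom}

All entropies below are those of random variables with finitely many values. We write $H(\,\cdot\mid\cdot\,)$ for the conditional entropy and $I(\,\cdot\,;\cdot\mid\cdot\,)$ for the conditional mutual information. We use freely the chain rule, the non-negativity of $I$, and the fact that conditioning does not increase entropy (see \cite{CT}).

\begin{definition}
A {\it separated pair} in a geometric lattice is a random pair $(p,m)$ of an atom $p$ and a coatom $m$ such that $p\not\le m$ with probability $1$.
\end{definition}

For such a pair we have $p\vee m=\ho$ and $p\wedge m=\hz$.

\begin{ass}
Let $(p,m)$ be a separated pair in a geometric lattice of rank $r\ge1$. Then there is a separated pair $(p',m')$ such that $p'$ is distributed as $p$, $m'$ is distributed as $m$, and
\[
I(p';m')\le\log r .
\]
\end{ass}

\begin{proof}
Let $P$ and $Q$ be the distributions of $p$ and $m$, with supports $A$ and $B$. Put $\Omega:=\{(a,b)\in A\times B\mid a\not\le b\}$. Let $I_{\min}$ be the minimum of the mutual information over all probability distributions on $\Omega$ with marginals $P$ and $Q$. By assumption, there is at least one such distribution.

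a) We first pass to the dual problem. For a probability distribution $\pi$ on $\Omega$ and functions $\varphi:A\to\R$, $\psi:B\to\R$, set
\[
\Phi(\pi;\varphi,\psi):=\sum_{(a,b)\in\Omega}\pi(a,b)
\Bigl(\log\frac{\pi(a,b)}{P(a)Q(b)}-\varphi(a)-\psi(b)\Bigr)
+\E\,\varphi(p)+\E\,\psi(m).
\]
The supremum of $\Phi$ over $(\varphi,\psi)$ is the mutual information of $\pi$ if $\pi$ has marginals $P$ and $Q$, and is $+\infty$ otherwise. The function $\Phi$ is continuous, convex in $\pi$ and affine in $(\varphi,\psi)$, and $\pi$ runs over a compact convex set. By the minimax theorem \cite{Si}, we may minimize over $\pi$ first. The minimum is attained when $\pi(a,b)$ is proportional to $P(a)Q(b)e^{\varphi(a)+\psi(b)}$. Thus
\begin{equation}\label{dual}
I_{\min}=\sup_{\varphi,\psi}\Bigl[\E\,\varphi(p)+\E\,\psi(m)
-\log\sum_{(a,b)\in\Omega}P(a)Q(b)e^{\varphi(a)+\psi(b)}\Bigr].
\end{equation}

b) Fix $\varphi$ and $\psi$, and put
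\[
q(a):=P(a)e^{\varphi(a)}\quad(a\in A),\qquad
\bar q(b):=\sum_{a\in A,\ a\not\le b}q(a)>0\quad(b\in B).
\]
The sum in \eqref{dual} equals $\E[e^{\psi(m)}\bar q(m)]$. By Jensen's inequality, its logarithm is at least $\E\,\psi(m)+\E\log\bar q(m)$. Using Jensen's inequality once more, we see that the bracket in \eqref{dual} is at most
\[
\E\log\frac{e^{\varphi(p)}}{\bar q(m)}
\ \le\ \log\sum_{a\in A}\ \sum_{b\in B,\ a\not\le b}\Pr(m=b\mid p=a)\,\frac{q(a)}{\bar q(b)} .
\]

c) It remains to show that the last double sum is at most $r$. Give each $a\in A$ an independent exponential random time of rate $q(a)$, and order $A$ by these times. Call $a$ {\it new} if it is not below the join of the atoms which precede it. Each new atom raises the rank of this join, so at most $r$ atoms are new. If $a\not\le b$, then $q(a)/\bar q(b)$ is the probability that $a$ is the first element of $A$ which is not below $b$. In that event all predecessors of $a$ are below $b$, so $a$ is new. Hence the double sum is at most $\sum_{a\in A}\Pr(a\text{ is new})\le r$.
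\end{proof}

The duality in a) is the usual one for information projections \cite{Cs}, and c) is a random order argument of the kind used in backwards analysis \cite{Se}.

\medskip
Now let $L$ be geometric of rank $d$, and let $(X_0,\dots,X_d)$ be a uniformly random flag. It is a Markov chain. Given $X_i=x$ and $X_j=y$, the part $(X_i,\dots,X_j)$ is a uniformly random flag of $[x,y]$, independent of the rest. Put
\[
F(i,j):=H(X_i,\dots,X_j\mid X_i,X_j)=\E\log f([X_i,X_j])\qquad(0\le i\le j\le d).
\]
Then $F(0,d)=\log f(L)$, $F(i,j)=0$ for $j\le i+1$, and the chain rule gives
\begin{equation}\label{split}
F(i,j)=H(X_c\mid X_i,X_j)+F(i,c)+F(c,j)\qquad(i\le c\le j).
\end{equation}

\begin{ass}
For $0\le i$ and $i+2\le j\le d$, we have
\begin{align}
H(X_j\mid X_{j-1})&\ \le\ I(X_{i+1};X_j\mid X_i)+\log(j-i),\label{up}\\
H(X_i\mid X_{i+1})&\ \le\ I(X_i;X_{j-1}\mid X_j)+\log(j-i).\label{down}
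\end{align}
\end{ass}

\begin{proof}
Write $x:=X_i$ and $y:=X_j$. For each value of $(x,y)$, apply Assertion 2.2 and then Assertion 3.1 to the interval $[x,y]$. We obtain random elements $p$ and $m$ with the following properties:
\[
\begin{array}{rl}
\text{i)} & (x,p,y)\text{ is distributed as }(X_i,X_{i+1},X_j),\\
\text{ii)} & (x,m,y)\text{ is distributed as }(X_i,X_{j-1},X_j),\\
\text{iii)} & p\vee m=y,\quad p\wedge m=x,\quad I(p;m\mid x,y)\le\log(j-i).
\end{array}
\]
By ii) and the Markov property, $H(X_j\mid X_{j-1})=H(y\mid m,x)$. Since $p$ and $m$ determine $y$, we have
\[
H(y\mid m,x)=I(p;y\mid m,x)\le I(p;(y,m)\mid x)=I(p;y\mid x)+I(p;m\mid x,y).
\]
Together with i) and iii), this is \eqref{up}. In the same way $H(X_i\mid X_{i+1})=H(x\mid p,y)$, and since $p$ and $m$ determine $x$,
\[
H(x\mid p,y)=I(m;x\mid p,y)\le I(m;x\mid y)+I(p;m\mid x,y).
\]
Together with ii) and iii), this is \eqref{down}.
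\end{proof}

\section{Random bases and the lower part of a flag}

The inequalities of \S3 are symmetric under reversal of the order. In this section, we use semimodularity in an essential way to obtain an inequality which is not.

\begin{ass}
Let $L$ be geometric of rank $r\ge2$, and let $X_1$ be the atom of a uniformly random flag. There is a random basis $(p_1,\dots,p_r)$, whose distribution is invariant under permutations of the indices, such that
\[
H(p_r\mid p_1,\dots,p_{r-1})\ \ge\ H(X_1)-\log r .
\]
\end{ass}

\begin{proof}
Let $\mathcal P$ be the set of probability distributions on bases under which every $p_i$ is distributed as $X_1$. It is non-empty by Assertion 2.2. It is compact, convex and stable under permutations of the indices. Entropy is strictly concave, so it has a unique maximizer in $\mathcal P$, and this maximizer is invariant under permutations. Let $(p_1,\dots,p_r)$ have this distribution.

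Put $m:=p_1\vee\cdots\vee p_{r-1}$. Then $(p_r,m)$ is a separated pair. Let $(p',m')$ be the pair given by Assertion 3.1. Given $(p_1,\dots,p_{r-1})$, draw an atom $p^*$ from the conditional distribution of $p'$ given $m'=m$. Then $(p_1,\dots,p_{r-1},p^*)$ is a basis, and its distribution belongs to $\mathcal P$. By maximality,
\[
H(p_r\mid p_1,\dots,p_{r-1})\ge H(p^*\mid p_1,\dots,p_{r-1})=H(p'\mid m')\ge H(X_1)-\log r .
\qedhere
\]
\end{proof}

That random bases of maximal entropy are nearly independent is known from the work of Anari, Oveis Gharan and Vinzant \cite{AOV} on log-concave polynomials. The form above is the one we need.

\begin{ass}
In the situation of Assertion {\rm 4.1}, we have
\[
\log f(L)\ \ge\ \frac r2\,\bigl(H(X_1)-\log r\bigr).
\]
\end{ass}

\begin{proof}
Take the basis of Assertion 4.1 and put $Y:=(p_1,\dots,p_{r-1})$. For $S\subset\{1,\dots,r-1\}$, set
\[
Z_S:=p_S\vee p_r,\qquad g(S):=H(Z_S\mid Y).
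\]

a) We show that $g$ is submodular. Given $Y$, the element $Z_S$ determines $Z_{S'}$ for every $S'\supset S$. By Fact ii), $Z_{S\cap T}=Z_S\wedge Z_T$. Hence
\[
\begin{array}{rcl}
g(S\cap T)&\le& H(Z_S,Z_T\mid Y)\ =\ g(S)+H(Z_T\mid Z_S,Y)\\[1mm]
&\le& g(S)+H(Z_T\mid Z_{S\cup T},Y)\ =\ g(S)+g(T)-g(S\cup T).
\end{array}
\]
By invariance under permutations, $g(S)$ depends only on $s=\#S$, and we denote it by $g_s$. As in Han's inequality \cite{Ha}, submodularity says that the sequence $g_0,\dots,g_{r-1}$ is concave. Since $Z_{\{1,\dots,r-1\}}=\ho$, we have $g_{r-1}=0$. Therefore
\[
g_s\ \ge\ \Bigl(1-\frac{s}{r-1}\Bigr)g_0\qquad(0\le s\le r-1).
\]

b) The elements $w_i:=p_1\vee\cdots\vee p_i$ $(0\le i\le r)$ form a random flag, whose entropy is at most $\log f(L)$. Exchanging the indices $i$ and $r$, we get
\[
H(w_i\mid w_0,\dots,w_{i-1})\ \ge\ H(w_i\mid p_1,\dots,p_{i-1})
\ =\ H(Z_{\{1,\dots,i-1\}}\mid p_1,\dots,p_{i-1})\ \ge\ g_{i-1}.
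\]
Summing over $i=1,\dots,r$ and using a), we obtain $\log f(L)\ge\frac r2\,g_0$. Finally, $g_0=H(p_r\mid Y)\ge H(X_1)-\log r$.
\end{proof}

We return to the uniformly random flag $(X_0,\dots,X_d)$ of a geometric lattice of rank $d$. Put $F_b:=F(0,b)$ and
\[
v_b:=H(X_b\mid X_{b+1})=F_{b+1}-F_b\qquad(0\le b<d),
\]
where the equality is a case of \eqref{split}. Thus $F_k=v_1+\cdots+v_{k-1}$. The next Assertion bounds this sum, up to an additive error, by the value it would have if $v_b$ were proportional to $b$.

\begin{ass}
For $0<k<d$, we have
\[
F_k\ \le\ \frac{k-1}{2}\,v_k+\frac23\,k(k+1).
\]
\end{ass}

\begin{proof}
a) Let $r=j-i\ge3$. We apply Assertion 4.2 to the interval $[X_i,X_j]$ and take expectations. By \eqref{split}, $H(X_{i+1}\mid X_i,X_j)=F(i,j)-F(i+1,j)$. So we get
\[
F(i,j)\ \ge\ \frac r2\bigl(F(i,j)-F(i+1,j)-\log r\bigr),
\]
which is equivalent to
\[
\frac{F(i+1,j)}{\binom{r-1}{2}}\ \ge\ \frac{F(i,j)}{\binom r2}-\frac{2\log r}{(r-1)(r-2)} .
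\]
Summation by parts and the inequality $\log\frac{r}{r-1}\le\frac1{r-1}$ give
\[
\sum_{r\ge3}\frac{2\log r}{(r-1)(r-2)}
=2\log3+2\sum_{r\ge4}\frac{1}{r-2}\log\frac{r}{r-1}\ \le\ \log9+1 .
\]
Letting $i$ run from $0$ to $j-3$, we conclude that
\begin{equation}\label{last}
F(j-2,j)\ \ge\ \frac{F_j}{\binom j2}-\log9-1\qquad(2\le j\le d),
\end{equation}
the case $j=2$ being trivial.

b) Let $0<b<d$. The inequality \eqref{down} for $i=b-1$ and $j=b+1$ reads
\[
v_{b-1}\ \le\ I(X_{b-1};X_b\mid X_{b+1})+\log2\ =\ v_b-F(b-1,b+1)+\log2 .
\]
We insert \eqref{last} with $j=b+1$, use $\log 18+1<4$, and multiply by $b(b+1)$:
\begin{equation}\label{rec}
b(b+1)(v_b-v_{b-1})-2F_{b+1}\ \ge\ -4b(b+1).
\end{equation}

c) Put $G_b:=(b-1)v_b-2F_b=(b+1)v_b-2F_{b+1}$, so that $G_0=0$. Using both expressions for $G_b$ and the second one for $G_{b-1}$, we find
\[
\begin{array}{rcl}
(b+2)G_b&=&b(b+1)v_b-2(b+1)F_b-2F_{b+1},\\[1mm]
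(b+1)G_{b-1}&=&b(b+1)v_{b-1}-2(b+1)F_b .
\end{array}
\]
So the left side of \eqref{rec} equals $(b+2)G_b-(b+1)G_{b-1}$. Summing \eqref{rec} over $b=1,\dots,k$, we get $(k+2)G_k\ge-\frac43k(k+1)(k+2)$. Since $G_k=(k-1)v_k-2F_k$, this is the Assertion.
\end{proof}

\begin{rem}
The inequality \eqref{last} bounds the number of flags of an interval in terms of the sizes of its topmost intervals of rank $2$. It is an averaged relative of Kung's theorem \cite{Ku} that a simple matroid of rank $r$ with no $(q+2)$-point line as a minor has at most $(q^r-1)/(q-1)$ points.
\end{rem}

\section{The flag inequality}

We can now state and prove our main result.

\begin{theo}
Let $L$ be a geometric lattice of rank $d$, let $0<k<d$, and let $W_k$ be the number of elements of rank $k$ in $L$. Then
\[
|\mu(L)|\ \le\ f(L)\ \le\ e^{d^2}\,W_k^{\,\varepsilon(d,k)},\tag{$*$}
\]
where $\varepsilon(d,k)=\max\bigl\{\frac{d-1}{k},\frac{d(d-1)}{2k(d-k)}\bigr\}$.
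\end{theo}

\begin{proof}
The first inequality is Assertion 2.1 i). For the second one, put
\[
l:=d-k,\qquad h:=H(X_k)\le\log W_k,\qquad v:=\max\{v_k-\log d,\ 0\}.
\]
By \eqref{split}, we have
\begin{equation}\label{three}
\log f(L)=h+F(0,k)+F(k,d).
\end{equation}
We bound the last two terms by means of $h$ and $v$. The quantity $v$ will enter the two bounds with opposite signs.

a) Put $J_j:=I(X_k;X_j)$ for $k\le j\le d$, so that $J_k=h$ and $J_d=0$. By the Markov property,
\[
J_{j-1}-J_j=I(X_k;X_{j-1}\mid X_j)\ \ge\ 0\qquad(k<j\le d).
\]
For $j=k+1$ this difference equals $v_k$. For $j\ge k+2$ it is at least $v_k-\log d$, by \eqref{down} with $i=k$. So each difference is at least $v$, and we obtain
\begin{equation}\label{decay}
J_j\ \le\ h-(j-k)v\quad(k\le j\le d),\qquad\text{in particular}\quad v\le h/l .
\end{equation}

b) Let $k<j<d$. By the Markov property, $I(X_{i+1};X_j\mid X_i)=H(X_j\mid X_i)-H(X_j\mid X_{i+1})$ for $0\le i<k$, and these $k$ terms add up to $J_j$. Averaging \eqref{up} over these values of $i$, we get
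\[
H(X_j\mid X_{j-1})\ \le\ \frac{J_j}{k}+\log d .
\]
The sum of the left sides over $j=k+1,\dots,d-1$ is $F(k,d)$. Hence, by \eqref{decay},
\begin{equation}\label{upper}
F(k,d)\ \le\ \frac{l-1}{k}\,h-\frac{l(l-1)}{2k}\,v+(l-1)\log d .
\end{equation}

c) Since $v_k\le v+\log d$, Assertion 4.3 gives
\begin{equation}\label{lower}
F(0,k)\ \le\ \frac{k-1}{2}\,v+\frac{k-1}{2}\log d+\frac23\,k(k+1).
\end{equation}

d) We insert \eqref{upper} and \eqref{lower} into \eqref{three}. As $\log d\le(d+2)/3$, the terms which contain neither $h$ nor $v$ add up to at most
\[
d\log d+\tfrac23\,d(d-1)\ \le\ \tfrac13\,d(d+2)+\tfrac23\,d(d-1)\ =\ d^2 .
\]
Since $k(k-1)-l(l-1)=(k-l)(d-1)$, the result is
\[
\log f(L)\ \le\ \frac{d-1}{k}\Bigl(h+\frac{k-l}{2}\,v\Bigr)+d^2 .\tag{$**$}
\]
If $k\le l$, the bracket in $(**)$ is at most $h$, because $v\ge0$. If $k\ge l$, it is at most $h+\frac{k-l}{2l}h=\frac{d}{2l}h$, because $v\le h/l$. In both cases $\log f(L)\le\varepsilon(d,k)\,h+d^2$, and $(*)$ is proven.
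\end{proof}

\begin{cor}
Let $L$ be a semimodular lattice of rank $d\ge2$ with $n$ elements. Then $|\mu(L)|\le e^{d^2}W_k^{\,\varepsilon(d,k)}$ for $0<k<d$. In particular,
\[
|\mu(L)|\ \le\ e^{d^2}\,n^{\,2-1/\lceil d/2\rceil},
\]
and $|\mu(L)|<n^2$ as soon as $d^3\le\log n$.
\end{cor}

\begin{proof}
By Assertion 2.1 ii), either $\mu(L)=0$, or $\mu(L)=\mu(L')$ for a geometric lattice $L'$ of rank $d$ with at most $W_k$ elements of rank $k$. Apply the Theorem to $L'$. For $k=\lceil d/2\rceil$ we have $\varepsilon(d,k)=\binom d2/\lfloor d^2/4\rfloor=2-1/k$. If $d^3\le\log n$, then $e^{d^2}<n^{1/k}$, since $k<d$.
\end{proof}

The M\"obius number does not change when the order is reversed, so the last two statements also hold for lower semimodular lattices.

\begin{cor}
Let $\mathcal A$ be a finite set of linear hyperplanes in $\R^d$ (resp.\ $\C^d$) with intersection $\{0\}$. Let $W_k$ be the number of subspaces of codimension $k$ which are intersections of members of $\mathcal A$, where $0<k<d$. Then the number of chambers of $\mathcal A$ (resp.\ the sum of the Betti numbers of its complement) is at most
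\[
(d+1)\,e^{d^2}\,W_k^{\,\varepsilon(d,k)} .
\]
\end{cor}

\begin{proof}
The intersections, ordered by reverse inclusion, form a geometric lattice $L$ of rank $d$. The number in question equals $\sum_{y\in L}|\mu(\hz,y)|$, by \cite{Za} (resp.\ \cite{OS}). Every flag of an interval $[\hz,y]$ extends to a flag of $L$. So, by Assertion 2.1 i), the elements $y$ of any one rank contribute at most $f(L)$ to this sum.
\end{proof}

\begin{rem}
We have not tried to optimize the factor $e^{d^2}$. For flags, some superexponential factor is necessary: the Boolean lattice of rank $d$ has $d!$ flags and only $2^d$ elements. Its M\"obius number, however, is $\pm1$, and we expect that no factor is needed for M\"obius numbers.
\end{rem}

\begin{conj}
For every geometric lattice of rank $d$ and $0<k<d$, one has $|\mu(L)|\le W_k^{\,\varepsilon(d,k)}$.
\end{conj}

This would give $|\mu(L)|<n^2$ for semimodular lattices without any restriction on the rank.

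\begin{prob}
Decide whether $|\mu(L)|=O(n^{2-1/\lceil d/2\rceil})$ holds, for each fixed $d$, for all graded lattices of rank $d$ with $n$ elements.
\end{prob}

\section{Extremal lattices}

In this section, we examine two classical families of geometric lattices, which show that the exponents of \S5 are optimal. A third example shows that the Theorem depends on semimodularity. The rank $d\ge2$ is fixed.

\begin{example}
{\bf 1.} For $t\ge d$, let $U_{d,t}$ consist of the set $\{1,\dots,t\}$ and of all its subsets with less than $d$ elements. This is the lattice of flats of a uniform matroid, and also the intersection lattice of $t$ generic linear hyperplanes in $\R^d$. We have
\[
W_k=\binom tk\quad(k<d),\qquad
|\mu(U_{d,t})|=\Bigl|\sum_{i<d}(-1)^i\binom ti\Bigr|=\binom{t-1}{d-1}.
\]
So $|\mu(U_{d,t})|\asymp W_k^{\,(d-1)/k}$ for $0<k<d$, as $t\to\infty$.

\medskip
\noindent
{\bf 2.} For a prime power $q$, let $L_{d,q}$ be the lattice of subspaces of $\mathbb F_q^{\,d}$. Here $W_k$ is a Gaussian binomial coefficient, a monic polynomial in $q$ of degree $k(d-k)$, and
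\[
|\mu(L_{d,q})|=q^{d(d-1)/2}
\]
(see \cite[\S3.10]{St}). So $|\mu(L_{d,q})|\asymp W_k^{\,d(d-1)/(2k(d-k))}$ for $0<k<d$, as $q\to\infty$.

\medskip
\noindent
{\bf 3.} Let $d\ge3$ and reverse the order of $U_{d,t}$. Every interval of rank $2$ still has at least two middle elements, and the inequalities \eqref{up} and \eqref{down} still hold, since they are merely interchanged. But now $W_{d-1}=t$, while the M\"obius number has order $t^{d-1}$, and $d-1>d/2=\varepsilon(d,d-1)$. Thus $(*)$ fails for this lattice when $t$ is large, and the Theorem cannot be derived from \S3 alone.
\end{example}

By Examples 1 and 2, the exponent $\varepsilon(d,k)$ in the Theorem cannot be lowered for any pair $(d,k)$, either for $f(L)$ or for $|\mu(L)|$, even if $e^{d^2}$ is replaced by an arbitrary function of $d$. By Example 1, the exponent in Corollary 5.2 is optimal for $k\le d/2$. Finally, we obtain the order of growth announced in \S1.

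\begin{cor}
For each $d\ge2$, the maximum $M_d(n)$ of $|\mu(L)|$ over all semimodular lattices $L$ of rank $d$ with at most $n$ elements satisfies
\[
M_d(n)\ \asymp\ n^{\,2-1/\lceil d/2\rceil}\qquad(n\to\infty).
\]
The same holds for the maximum over geometric lattices.
\end{cor}

\begin{proof}
The upper bound is Corollary 5.1. For the lower bound, put $D:=\lfloor d^2/4\rfloor$. By Example 2, there is a constant $c$, depending only on $d$, such that $\#L_{d,q}\le c\,q^{D}$ for all $q$. For large $n$, let $q$ be the largest power of $2$ with $c\,q^D\le n$. Then $2q>(n/c)^{1/D}$, and
\[
M_d(n)\ \ge\ |\mu(L_{d,q})|\ =\ q^{\binom d2}\ \ge\ 2^{-\binom d2}\,(n/c)^{\,2-1/\lceil d/2\rceil}.
\qedhere
\]
\end{proof}

\end{document}
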